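\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{thm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathscr A}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bal}{\boldsymbol\alpha}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\wt}{wt}

\title{A Short Proof of Roth's Theorem over Arithmetic Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Roth's theorem, Arithmetic function field, Moriwaki height,
Green function}
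\subjclass[2020]{11J68 (Primary); 14G40, 11J97 (Secondary)}

\begin{document}

\begin{abstract}
Vojta's extension of Roth's theorem to finitely generated fields is deduced
from a compactness property in $L^1$, Dyson's lemma, and the product formula
for one determinant.
\end{abstract}

\maketitle

Roth [1955] showed that irrational algebraic numbers have approximation
exponent $2$. His theorem was soon carried over to number fields and to
finite sets of places; see [Lang 1983, Ch.~7].

A field $K$ finitely generated over $\Q$ is called an \emph{arithmetic
function field}. Moriwaki [2000] showed that a big polarization of $K$ gives
a height $h_K$ with the Northcott property. This height is an integral over a
measure space $(M_K,\mu)$ of places. Unless $K$ is a number field,
uncountably many of the places are archimedean. Vojta [2021] proved that
Roth's theorem survives in this setting.

\begin{thm}[Vojta]\label{main}
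Fix an arithmetic function field $K$ with a big polarization, a measurable
set $S\subseteq M_K$ of finite measure, and distinct
$\alpha_1,\dots,\alpha_q\in K$. For any $\epsilon>0$ and $c\in\R$, only
finitely many $\xi\in K$ violate the inequality
\begin{equation}\label{sumform}
\int_S\sum_{j=1}^q\log^+\frac1{|\xi-\alpha_j|_v}\,d\mu(v)
\le(2+\epsilon)h_K(\xi)+c .
\end{equation}
\end{thm}

This paper gives a short proof of Theorem \ref{main} and of Vojta's three
other formulations of it. The line sheaves making up the polarization are
allowed to differ from one another here, whereas he takes them to be equal.

The obstacle to any proof along Roth's lines is the reduction to simultaneous
approximation. One needs several exceptions to \eqref{sumform} that are close
to the same $\alpha_j$ at the same places, and to nearly the same degree.
Vojta obtains them in Sections 5--8 of his paper. He perturbs the
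polarization to an ample one, estimates the derivatives of a Green form on a
blown-up product, and deduces equicontinuity away from small exceptional
sets. He then bounds the contribution of those sets and applies the
pigeonhole principle to medians. Dolce and Zucconi [2021] extended the theorem
to adelic curves, and Li and Zhao [2026] gave quantitative versions. Both
papers take Vojta's analytic conclusions as hypotheses, and refer to him for
their validity over arithmetic function fields.

Here all of that is replaced by one statement: \emph{the functions
$v\mapsto\log|\xi|_v/(1+h_K(\xi))$, $\xi\in K^*$, form a relatively compact
subset of $L^1(S)$}. It holds because the Laplacian of $\log|\xi|$ is a
measure whose mass is controlled by the height. Reducing to simultaneous
approximation then means passing to a convergent subsequence. No pointwise
equicontinuity is needed, so no exceptional sets arise.

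The second simplification is that we do not construct an auxiliary polynomial
of small height. We apply the product formula to a determinant, and estimate
it at each place by Cramer's rule. Siegel's lemma, and the asymptotic count
of small sections behind it, are thereby avoided.

Several ideas are borrowed. The compactness principle of Lemma \ref{green} is
classical in potential theory; compare [H\"ormander 1983, Thm.~4.1.9] and
[Guedj and Zeriahi 2005, \S1]. Recovering $\log|\xi|$ from its divisor, and
bounding the degree of that divisor by the height, are steps in Vojta's proof
too. Determinants were used by Corvaja [1997] to prove Roth's theorem for
fields with a product formula. The bound that results from Sections 5 and 6
is, apart from constants, the one derived from Corvaja's construction in
[Dolce and Zucconi 2021, \S3]; we give a direct proof. The use of Dyson's
lemma and the choice of parameters follow [Esnault and Viehweg 1984, \S9] and
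[Vojta 2021, \S10].

Beyond standard analysis and algebraic geometry, the proof quotes only the
basic properties of Moriwaki's heights and Dyson's lemma. Vojta uses these as
well. We assume none of the results proved in his paper, and we do not assume
Roth's theorem over number fields. As usual, the proof is ineffective.

Section 1 recalls heights, and Section 2 relates the four forms of the
theorem. The proof itself begins in Section 3 with the bound on degrees.
Section 4 proves compactness, Section 5 estimates the determinant, and
Section 6 reaches the contradiction.

\section{Notation and Conventions}

We write $\log^+x=\log\max\{1,x\}$.

\subsection*{Arakelov theory}
Arithmetic varieties are integral, flat and projective over $\Z$. Line
sheaves on them carry smooth hermitian metrics and are written additively. A
global section is \emph{small} if its norm is everywhere at most $1$. The
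arithmetic intersection number on an integral closed subscheme $Y$ of
dimension $n$ is written $\sL_1\cdots\sL_n\cdot Y$. It is symmetric and
multilinear, and it satisfies the projection formula [Moriwaki 2000, \S1].

A line sheaf is \emph{nef} if its Chern form is semipositive and its
arithmetic degree is nonnegative on each integral closed subscheme of
dimension one. It is \emph{big} if its arithmetic volume is positive; this
agrees with Moriwaki's definition by [Yuan 2008, Cor.~2.4]. We use the
following two facts [Moriwaki 2000, Props.~2.2 and 2.3].

\begin{itemize}
\item[(1.1)] If $\sL$ is big and $\sA$ is arbitrary, then $m\sL-\sA$ has a
nonzero small section for some integer $m>0$.
\item[(1.2)] On an arithmetic variety $Y$ of dimension $n$, we have
$\sL_1\cdots\sL_n\cdot Y\ge0$ if $n-1$ of the factors are nef and the
remaining one is nef or has a nonzero small section.
\end{itemize}

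\subsection*{Places and heights}
Let $K$ be an arithmetic function field of transcendence degree $d\ge0$. A
\emph{big polarization} $M=(B;\sM_1,\dots,\sM_d)$ is a normal arithmetic
variety $B$ with function field $K$, together with nef and big line sheaves
$\sM_i$ on $B$. The space $M_K$ has two parts.

The non-archimedean places are the prime divisors $Y$ of $B$. They carry the
counting measure, and
\[
|x|_Y=\exp(-h_M(Y)\ord_Yx)\quad(x\in K^*),\qquad
h_M(Y)=\sM_1\cdots\sM_d\cdot Y\ge0 .
\]
The archimedean places are the points $b\in B(\C)$ lying on no $Y(\C)$, or
equivalently the embeddings $K\to\C$. Here $|x|_b=|x(b)|$, and $\mu$ is given
by the wedge product of the Chern forms of the $\sM_i$. When $d=0$ this is
again the counting measure. A set of finite measure contains only finitely
many non-archimedean places.

For $x\in K^*$ the function $v\mapsto\log|x|_v$ is integrable, and its
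integral over $M_K$ is zero. This is the \emph{product formula}
[Moriwaki 2000, \S3.2]. The height of $x\in K$ is
\[
h_K(x)=\int_{M_K}\log^+|x|_v\,d\mu(v).
\]
Northcott's theorem [Moriwaki 2000, Thm.~4.3] says that subsets of $K$ of
bounded height are finite. The product formula and the triangle inequality
give, for $x\in K^*$ and $y,z\in K$,
\[
h_K(x)=h_K(1/x)=\frac12\int_{M_K}\bigl|\log|x|_v\bigr|\,d\mu(v),\qquad
h_K(y\pm z)\le h_K(y)+h_K(z)+h_K(2).\tag{1.3}
\]

\subsection*{Finite extensions}
This subsection is needed only in Section 2. Let $\overline K_v$ be an
algebraic closure of the completion of $K$ at $v$, with $|\cdot|_v$ extended
to it. A finite extension $K'$ of $K$ acquires a big polarization by pulling
the $\sM_i$ back to the normalization $B'$ of $B$ in $K'$. Since
$B'(\C)\to B(\C)$ is a covering outside a null set, integrating over $M_{K'}$
amounts to summing over the places $w\mid v$ and then integrating over
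$v\in M_K$. Moreover
\[
\sum_{w\mid v}\log^+|x|_w=\sum_{\iota}\log^+|\iota(x)|_v\qquad(x\in K'),
\tag{1.4}
\]
where $\iota$ runs over the $K$-embeddings $K'\to\overline K_v$. For
archimedean $v$ this is the definition. For non-archimedean $v$, the
projection formula gives $|\cdot|_w=|\cdot|_v^{ef}$ on $K$, where $e$ and $f$
are the ramification index and residue degree, and $ef$ is the local degree.
In particular $h_{K'}=[K':K]h_K$ on $K$.

\section{Roth's Theorem}

From now on $K$, its polarization, and $S$ are as in Theorem \ref{main}, and
$\epsilon>0$ and $c\in\R$ are arbitrary. Given distinct
$\alpha_1,\dots,\alpha_q\in K$ with $q\ge1$, put
\[
\lambda_j(\xi,v)=\log^+\frac1{|\xi-\alpha_j|_v}.
\]
Sections 3--6 prove the following form of the theorem.

\begin{thm}\label{maxform}
For all but finitely many $\xi\in K$,
\begin{equation}\label{maxineq}
\int_S\max_j\lambda_j(\xi,v)\,d\mu(v)\le(2+\epsilon)h_K(\xi)+c .
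\end{equation}
\end{thm}

The next form allows algebraic targets.

\begin{thm}\label{algform}
Let $\alpha_1,\dots,\alpha_q$ be algebraic over $K$. For each $v\in S$ let
$\iota_{v,j}\colon K(\alpha_j)\to\overline K_v$ be $K$-embeddings for which
the $q$ elements $\iota_{v,j}(\alpha_j)$ are distinct, chosen so that the
integrand below is measurable. Then, for all but finitely many $\xi\in K$,
\[
\int_S\sum_{j=1}^q\log^+\frac1{|\xi-\iota_{v,j}(\alpha_j)|_v}\,d\mu(v)
\le(2+\epsilon)h_K(\xi)+c .
\]
\end{thm}

For the last form, let $Z$ be the divisor on $\PP^1_K$ of a binary form $F$
of degree $q$. At a point $[x_0:x_1]$, a Weil function for $Z$ differs from
\[
q\log\max\{|x_0|_v,|x_1|_v\}-\log|F(x_0,x_1)|_v
\]
by at most an integrable function of $v$ alone; see [Lang 1983, Ch.~10] and
[Gubler 1997, \S2]. Its integral over $S$ at the point $[\xi:1]$ is the
proximity function $m_S(Z,\xi)$.

\begin{thm}\label{weilform}
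If $Z$ is reduced, then $m_S(Z,\xi)\le(2+\epsilon)h_K(\xi)+c$ for all but
finitely many $\xi\in K$.
\end{thm}

Theorems \ref{weilform}, \ref{main}, \ref{maxform} and \ref{algform}
correspond, in this order, to Theorems 4.3--4.6 of [Vojta 2021].

\begin{prop}\label{forms}
Theorem \ref{maxform}, for all $K$, implies Theorems \ref{main},
\ref{algform} and \ref{weilform}.
\end{prop}

\begin{proof}
If $\alpha_k$ is a target nearest to $\xi$ at $v$, and $j\ne k$, then
$|\alpha_j-\alpha_k|_v\le\max\{1,|2|_v\}\,|\xi-\alpha_j|_v$. Hence
\[
\sum_j\lambda_j(\xi,v)\le\max_j\lambda_j(\xi,v)+q\log^+|2|_v
+\sum_{i<j}\log^+\frac1{|\alpha_i-\alpha_j|_v}.
\]
The last two terms are integrable and independent of $\xi$. Since $c$ is
arbitrary, Theorem \ref{main} follows.

Next let $f\in K[x]$ be monic and separable, and put
$\Lambda_f(\xi,v)=\sum_\beta\log^+(1/|\xi-\beta|_v)$, where $\beta$ runs over
the roots of $f$ in $\overline K_v$. Apply Theorem \ref{main} to a splitting
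field $K'$ of $f$, the roots of $f$, and the places above $S$. Using (1.4)
and dividing by $[K':K]$, we find that
\begin{equation}\label{polyform}
\int_S\Lambda_f(\xi,v)\,d\mu(v)\le(2+\epsilon)h_K(\xi)+c
\end{equation}
for all but finitely many $\xi\in K$. If $f$ vanishes at every $\alpha_j$,
then $\Lambda_f$ dominates the integrand in Theorem \ref{algform}, and that
theorem follows.

Finally, an invertible linear change of coordinates alters
$\log\max\{|x_0|_v,|x_1|_v\}$ by at most an integrable function of $v$, and
so alters heights and proximity functions by $O(1)$. In Theorem
\ref{weilform} we may therefore assume that $f(x)=F(x,1)$ is monic of degree
$q$. Then
\[
q\log^+|\xi|_v-\log|f(\xi)|_v-\Lambda_f(\xi,v)
=\sum_\beta\bigl(\log^+|\xi|_v-\log^+|\xi-\beta|_v\bigr)
\le\sum_\beta\bigl(\log^+|\beta|_v+\log^+|2|_v\bigr).
\]
The right-hand side is integrable by (1.4), so \eqref{polyform} gives Theorem
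\ref{weilform}.
\end{proof}

\section{A Reduction and a Bound on Degrees}

In this section $d\ge1$.

We may assume that $B_\Q$ is smooth. Indeed, by Hironaka's theorem there is a
birational morphism $B'\to B$ of normal arithmetic varieties with $B'_\Q$
smooth, and the pull-backs of the $\sM_i$ are nef and big. The archimedean
places and their measure do not change. By the projection formula, a prime
divisor of $B$ and its strict transform define the same absolute value, while
$h_M(Y)=0$ for each exceptional prime divisor $Y$. So neither side of
\eqref{maxineq} changes.

Embed $B$ in a projective space over $\Z$. Give $\mathscr O(1)$ the
Fubini--Study metric, and let $\omega$ be its Chern form on the compact
complex manifold $B(\C)$. For a prime divisor $Y$ put
$\deg Y=\int_{Y(\C)}\omega^{d-1}$. This is the degree of $Y_\Q$ if $Y$ is
horizontal (that is, flat over $\Z$), and is zero otherwise. Principal
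divisors have degree zero.

\begin{lemma}\label{degree}
There is a constant $c_0>0$ such that, for all $\xi\in K^*$,
\[
\sum_Y|\ord_Y\xi|\deg Y\le c_0\,(1+h_K(\xi)).
\]
\end{lemma}

\begin{proof}
Let $\sA_i=\mathscr O(1)$ for $i<d$, and let $\sA_d$ be the trivial line sheaf
with $\|1\|=e^{-1}$. These are nef, and $\sA_1\cdots\sA_d\cdot Y=\deg Y$. By
(1.1), there are integers $m_i>0$ and nonzero small sections $t_i$ of
$m_i\sM_i-\sA_i$. Put $m=m_1\cdots m_d$, and let $Y_1,\dots,Y_p$ be the
horizontal prime divisors along which some $t_i$ vanishes. For every other
horizontal $Y$, telescoping and (1.2) give
\[
m\,h_M(Y)-\deg Y=\sum_{i=1}^d\sA_1\cdots\sA_{i-1}\cdot(m_i\sM_i-\sA_i)\cdot
(m_{i+1}\sM_{i+1})\cdots(m_d\sM_d)\cdot Y\ge0 .
\]

The lemma is trivial for $\xi\in\Q$, so let $\xi\notin\Q$. The function field
of $Y_k$ has characteristic zero, so $\xi-a$ vanishes along $Y_k$ for at most
one integer $a$. Choose $a\in\{0,\dots,p\}$ so that $\xi-a$ vanishes along
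none of the $Y_k$. Since $\xi$ and $\xi-a$ have the same poles, the divisors
of zeros and of poles of these two functions all have the same degree. Thus
\[
\sum_Y|\ord_Y\xi|\deg Y=2\sum_Y\max\{0,\ord_Y(\xi-a)\}\deg Y
\le2m\,h_K\Bigl(\frac1{\xi-a}\Bigr).
\]
By (1.3) the right-hand side is at most $2m\,h_K(\xi)+O(1)$.
\end{proof}

\section{Reduction to Simultaneous Approximation}

We begin with the one fact from analysis that is needed.

\begin{lemma}\label{green}
Let $X$ be a compact oriented Riemannian manifold of dimension $k\ge2$,
without boundary. There is a compact set $\Gamma\subseteq L^1(X)$ with the
following property. If $u\in L^1(X)$ and the distribution $\Delta u$ is a
signed measure of total variation at most $1$, then $u$ is the sum of an
element of $\Gamma$ and a locally constant function.
\end{lemma}

\begin{proof}
Treating the components separately, we may assume that $X$ is connected. Let
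$G_y(x)=G(y,x)$ be the Green function of the Laplacian
[Aubin 1998, Thm.~4.13]. It is continuous off the diagonal, and
\[
\Delta G_y=\delta_y-\frac1{\operatorname{vol}(X)},\qquad
|G_y(x)|\le C\operatorname{dist}(x,y)^{1-k}
\]
for a constant $C$. (The usual bound is stronger.) So the $G_y$ are uniformly
integrable, and by Vitali's convergence theorem $y\mapsto G_y$ is a
continuous map $X\to L^1(X)$. Let $\Gamma$ be the closed convex hull of the
compact set $\{\pm G_y:y\in X\}$. It is compact, since $L^1(X)$ is a Banach
space.

The measure $\nu=\Delta u$ has total variation at most $1$, so the
$L^1$-valued integral $g=\int_XG_y\,d\nu(y)$ lies in $\Gamma$. Testing
against the function $1$ shows that $\nu(X)=0$, and therefore $\Delta g=\nu$.
Thus $u-g$ is harmonic, hence constant.
\end{proof}

\begin{prop}\label{compact}
The functions
\[
u_\xi(v)=\frac{\log|\xi|_v}{1+h_K(\xi)},\qquad\xi\in K^*,
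\]
form a relatively compact subset of $L^1(S,\mu)$.
\end{prop}

\begin{proof}
By (1.3) they have norm at most $2$. It therefore suffices to show that they
lie in $\Gamma'+W$, where $\Gamma'$ is compact and $W$ is a subspace of finite
dimension; for then their components in $W$ are bounded. If $d=0$, then $S$
is finite and we take $W=L^1(S,\mu)$.

Let $d\ge1$, and give $X=B(\C)$ the K\"ahler metric $\omega$. The
Poincar\'e--Lelong formula gives
\[
dd^c\log|\xi|^2\wedge\omega^{d-1}
=\sum_Y(\ord_Y\xi)\,\delta_{Y(\C)}\wedge\omega^{d-1}.
\]
The left-hand side is $(\Delta\log|\xi|)\,\omega^d$ times a nonzero constant
depending only on $d$. The right-hand side is a measure of total variation at
most $c_0(1+h_K(\xi))$, by Lemma \ref{degree}. So, by Lemma \ref{green}, the
function $\log|\xi|/(1+h_K(\xi))$ on $X$ lies in a fixed multiple of
$\Gamma$, up to a locally constant function.

On $X$ the measure $\mu$ has a smooth, hence bounded, density with respect to
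$\omega^d$. Restricting to $S\cap X$ and extending by zero thus defines a
continuous linear map $L^1(X)\to L^1(S,\mu)$. Take $\Gamma'$ to be the image
of that multiple of $\Gamma$. Take $W$ to be spanned by the images of the
locally constant functions, and by the indicator functions of the finitely
many non-archimedean places in $S$.
\end{proof}

For a tuple $\bxi=(\xi_1,\dots,\xi_n)$ of elements of
$K\setminus\{\alpha_1,\dots,\alpha_q\}$ of positive height, the quality of
simultaneous approximation at $v$ is measured by
\[
\phi_{\bxi}(v)=\max_{1\le j\le q}\ \min_{1\le i\le n}
\frac{\lambda_j(\xi_i,v)}{h_K(\xi_i)} .
\]
This is a nonnegative integrable function on $M_K$.

\begin{prop}\label{simul}
Suppose that \eqref{maxineq} fails for infinitely many $\xi\in K$. Then, for
every integer $n\ge1$ and every real $r\ge1$, there are
$\xi_1,\dots,\xi_n\in K\setminus\{\alpha_1,\dots,\alpha_q\}$ such that
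\begin{equation}\label{growth}
h_K(\xi_1)\ge r,\qquad h_K(\xi_{i+1})\ge r\,h_K(\xi_i)\quad(1\le i<n),
\end{equation}
and
\begin{equation}\label{toogood}
\int_{M_K}\phi_{\bxi}\,d\mu>2+\frac\epsilon2 .
\end{equation}
\end{prop}

\begin{proof}
By Northcott's theorem there is a sequence of exceptions $\xi$, none equal to
an $\alpha_j$, whose heights tend to infinity. Along it
$(1+h_K(\xi-\alpha_j))/h_K(\xi)\to1$, by (1.3). Apply Proposition
\ref{compact} to the elements $\xi-\alpha_j$, and note that
$u\mapsto\max\{0,-u\}$ is continuous on $L^1$. After passing to a
subsequence, $\lambda_j(\xi,\cdot)/h_K(\xi)$ converges in $L^1(S,\mu)$ to a
function $f_j$, for each $j$. Since \eqref{maxineq} fails for every term,
\[
\int_S\max_jf_j\,d\mu\ge2+\epsilon .
\]
Choose terms $\xi_1,\dots,\xi_n$ satisfying \eqref{growth}, so far out that
each function $e_{ij}=|f_j-\lambda_j(\xi_i,\cdot)/h_K(\xi_i)|$ has integral
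less than $\epsilon/(2nq)$ over $S$. We have
$\phi_{\bxi}\ge\max_jf_j-\sum_{i,j}e_{ij}$ on $S$, and $\phi_{\bxi}\ge0$
elsewhere. Integration gives \eqref{toogood}.
\end{proof}

\section{The Auxiliary Determinant}

This section bounds the integral in \eqref{toogood} from above, using only
linear algebra and the product formula.

\begin{defn}\label{index}
Fix positive integers $d_1,\dots,d_n$. The \emph{weight} of a multi-index
$\ell$ is $\wt(\ell)=\sum\ell_i/d_i$. Write
$\partial_\ell=\prod_i(\ell_i!)^{-1}(\partial/\partial x_i)^{\ell_i}$. The
\emph{index} of $P\in K[x_1,\dots,x_n]$ at a point is the least weight of an
$\ell$ for which $\partial_\ell P$ does not vanish there. It is $\infty$ if
$P=0$.
\end{defn}

All polynomials below have degree at most $d_i$ in $x_i$, and all
multi-indices satisfy $0\le\ell_i\le d_i$. Put
\[
N=\prod_i(d_i+1),\qquad s=\sum_id_i,\qquad
\bal_j=(\alpha_j,\dots,\alpha_j)\in K^n,
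\]
\[
C_v=\max\{1,|2|_v,|\alpha_1|_v,\dots,|\alpha_q|_v\},\qquad
\kappa=\int_{M_K}\log C_v\,d\mu(v)<\infty .
\]

\begin{prop}\label{det}
Let $\xi_1,\dots,\xi_n\in K\setminus\{\alpha_1,\dots,\alpha_q\}$ and $D>0$
satisfy $d_ih_K(\xi_i)\ge D$ for all $i$. Let $\tau>1$, and let $E$ be the
$K$-vector space of polynomials with index at least $\tau$ at every $\bal_j$.
Assume that $R=\dim E$ is positive, and that each nonzero $P\in E$ has index
less than $1$ at $\bxi$. Then
\begin{equation}\label{detbound}
(\tau-1)D\int_{M_K}\phi_{\bxi}\,d\mu
\le\sum_{i=1}^nd_ih_K(\xi_i)+6\kappa s\,\frac NR .
\end{equation}
\end{prop}

\begin{proof}
Identify a polynomial with its column of coefficients in $K^N$. Among the
linear forms $P\mapsto\partial_\ell P(\bal_j)$ with $\wt(\ell)<\tau$, choose
$N-R$ that cut out $E$, and let them be the rows of a matrix $A$. By
assumption, the forms $P\mapsto\partial_kP(\bxi)$ with $\wt(k)<1$ span the
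dual of $E$. Choose $R$ of them giving a basis of that dual, and let them be
the rows of a matrix $Q$. Then
\[
\Theta=\det\begin{pmatrix}A\\Q\end{pmatrix}
\]
is a nonzero element of $K$. We estimate it at an arbitrary place $v$.

First we record some crude bounds. We have $N\le2^s$ and
$\binom m\ell=\prod_i\binom{m_i}{\ell_i}\le2^s$. So, in estimating
$|\cdot|_v$, a sum over multi-indices costs a factor of at most $C_v^s$. The
same is true of a coefficient $\binom m\ell$, and of a power of $\alpha_j$
with exponent at most $s$. Also, a determinant of order $p\le N$ with entries
bounded by $b$ is bounded by $(C_v^sb)^p$, because $p!\le N^p$. The entries
$\binom m\ell\bal_j^{\,m-\ell}$ of $A$ are bounded by $C_v^{2s}$.

Permute the columns so that $A=(A_0\ A_1)$, where $\det A_0$ is a maximal
minor of $A$ of largest absolute value at $v$. Write $Q=(Q_0\ Q_1)$
accordingly. By Cramer's rule, each entry of $A_0^{-1}A_1$ is, up to sign, a
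maximal minor of $A$ divided by $\det A_0$. Hence the columns of
\[
\begin{pmatrix}-A_0^{-1}A_1\\I_R\end{pmatrix}
\]
are polynomials $P_1,\dots,P_R\in E$ whose coefficients have absolute value
at most $1$ at $v$. Moreover
\begin{equation}\label{schur}
\Theta=\pm\det A_0\cdot\det(Q_1-Q_0A_0^{-1}A_1),\qquad
|\det A_0|_v\le C_v^{3s(N-R)},
\end{equation}
and each entry of the $R\times R$ matrix $Q_1-Q_0A_0^{-1}A_1$ has the form
$\partial_kP(\bxi)$, with $P\in\{P_1,\dots,P_R\}$ and $\wt(k)<1$.

We claim that these entries satisfy
\begin{equation}\label{entry}
|\partial_kP(\bxi)|_v\le C_v^{5s}\,e^{-(\tau-1)D\phi_{\bxi}(v)}
\prod_i\max\{1,|\xi_i|_v\}^{d_i}.
\end{equation}
If $\phi_{\bxi}(v)=0$, expansion in monomials gives this, even with
$C_v^{2s}$. Otherwise, let $j$ attain the maximum in the definition of
$\phi_{\bxi}(v)$. Then for every $i$ we have $\lambda_j(\xi_i,v)>0$, and
\[
|\xi_i-\alpha_j|_v\le e^{-h_K(\xi_i)\phi_{\bxi}(v)}
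\le e^{-D\phi_{\bxi}(v)/d_i}.
\]
Since $P\in E$, Taylor's formula at $\bal_j$ reads
\[
\partial_kP(\bxi)=\sum_{\ell\ge k,\ \wt(\ell)\ge\tau}
\binom\ell k\,\partial_\ell P(\bal_j)\prod_i(\xi_i-\alpha_j)^{\ell_i-k_i}.
\]
Here $|\partial_\ell P(\bal_j)|_v\le C_v^{3s}$. The product over $i$ is
bounded by $e^{-(\tau-1)D\phi_{\bxi}(v)}$, because
$\wt(\ell)-\wt(k)>\tau-1$. The sum and the binomial coefficient cost a
further $C_v^{2s}$. This proves \eqref{entry}.

From \eqref{schur} and \eqref{entry}, and since $3s(N-R)+6sR\le6sN$, we get
\[
\log|\Theta|_v\le6sN\log C_v+R\sum_id_i\log^+|\xi_i|_v
-R(\tau-1)D\phi_{\bxi}(v).
\]
The minor chosen at $v$ no longer appears, and every term is an integrable
function of $v$. The left-hand side has integral zero by the product formula.
Integrating and dividing by $R$ gives \eqref{detbound}.
\end{proof}

\section{Conclusion of the Proof}

The two assumptions on $E$ in Proposition \ref{det} will come from a
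dimension count and from Dyson's lemma. Let $\Vol_n(t)$ be the volume of
$\{x\in[0,1]^n:\sum x_i<t\}$. It is continuous in $t$, and $\Vol_n(1)=1/n!$.

\begin{thm}[{Dyson's lemma; [Esnault and Viehweg 1984, Thm.~0.4]}]
\label{dyson}
Let $d_1\ge\dots\ge d_n\ge1$ be integers, and let $P\in\C[x_1,\dots,x_n]$ be
nonzero, of degree at most $d_i$ in $x_i$. Take $q+1\ge2$ points of $\C^n$,
any two of which differ in every coordinate. If the indices of $P$ at these
points are at least $t_0,\dots,t_q$ respectively, then
\[
\sum_{j=0}^q\Vol_n(t_j)\le
\prod_{i=1}^n\Bigl(1+(q-1)\sum_{l>i}\frac{d_l}{d_i}\Bigr).
\]
\end{thm}

This applies over $K$, since $K$ embeds in $\C$.

\begin{lemma}\label{params}
There are an integer $n\ge1$ and a real number $\tau>1$ such that
\[
q\Vol_n(\tau)=1-\frac1{2\cdot n!}\qquad\text{and}\qquad
\frac{n+1}{\tau-1}\le2+\frac\epsilon2 .
\]
\end{lemma}

\begin{proof}
For each $n$ the equation has a solution $\tau$, and $\Vol_n(\tau)\ge1/(2q)$.
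On the unit cube, $\sum x_i$ has mean $n/2$ and variance $n/12$. If
$\tau<n/2$, Chebyshev's inequality gives
$\Vol_n(\tau)\le(n/12)(n/2-\tau)^{-2}$. So in all cases
$\tau\ge n/2-\sqrt{qn/6}$, and any large $n$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxform}]
Suppose that there are infinitely many exceptions. Take $n$ and $\tau$ from
Lemma \ref{params}, and then $r\ge1$ so large that
\[
\Bigl(1+\frac{2qn}r\Bigr)^n<1+\frac1{2\cdot n!}\qquad\text{and}\qquad
r\ge18\kappa n\cdot n!\,.\tag{6.3}
\]
Let $\xi_1,\dots,\xi_n$ be given by Proposition \ref{simul}. For $D>0$ put
$d_i=\lceil D/h_K(\xi_i)\rceil$, and let $E$ and $R$ be as in Proposition
\ref{det}. We let $D\to\infty$, keeping $n$, $\tau$, $r$ and $\bxi$ fixed.

Each $d_i$ tends to infinity, so the number of multi-indices of weight less
than $\tau$ is $(\Vol_n(\tau)+o(1))N$. Hence, for large $D$,
\[
R\ge\bigl(1-q\Vol_n(\tau)-o(1)\bigr)N\ge\frac N{3\cdot n!}.
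\]
By \eqref{growth} we also have $d_1\ge\dots\ge d_n$, and $d_l/d_i\le2/r$ for
$l>i$ once $D$ is large. If a nonzero $P\in E$ had index at least $1$ at
$\bxi$, then Theorem \ref{dyson}, applied at $\bxi,\bal_1,\dots,\bal_q$, would
give
\[
1+\frac1{2\cdot n!}=\Vol_n(1)+q\Vol_n(\tau)\le\Bigl(1+\frac{2qn}r\Bigr)^n,
\]
contrary to (6.3).

So Proposition \ref{det} applies for all large $D$. Divide \eqref{detbound}
by $D$ and pass to the limit. We have $d_ih_K(\xi_i)/D\to1$ and
$s/D\to\sum_i1/h_K(\xi_i)\le n/r$. Therefore
\[
(\tau-1)\int_{M_K}\phi_{\bxi}\,d\mu\le n+\frac{18\kappa n\cdot n!}r\le n+1 .
\]
By Lemma \ref{params} the integral is at most $2+\epsilon/2$, which
contradicts \eqref{toogood}.
\end{proof}

By Proposition \ref{forms}, Theorems \ref{main}, \ref{algform} and
\ref{weilform} are now proved as well.

\section*{References}

\newcommand{\refentry}[3]{\par\smallskip\noindent\textbf{#1}\par\nobreak
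\noindent\hangindent=3.6em\makebox[3.6em][l]{\ #2}#3\par}

{\small
\refentry{Aubin, Thierry}{1998}{\emph{Some nonlinear problems in Riemannian
geometry}, Springer Monographs in Mathematics, Springer, Berlin.}

\refentry{Corvaja, Pietro}{1997}{Autour du th\'eor\`eme de Roth.
\emph{Monatsh. Math.} 124, 147--175.}

\refentry{Dolce, Paolo and Zucconi, Francesco}{2021}{On the generalisation of
Roth's theorem. \texttt{arXiv:2111.12409}.}

\refentry{Esnault, H\'el\`ene and Viehweg, Eckart}{1984}{Dyson's lemma for
polynomials in several variables (and the theorem of Roth).
\emph{Invent. Math.} 78, 445--490.}

\refentry{Gubler, Walter}{1997}{Heights of subvarieties over $M$-fields. In:
\emph{Arithmetic geometry}, Symp. Math. 37, 190--227.}

\refentry{Guedj, Vincent and Zeriahi, Ahmed}{2005}{Intrinsic capacities on
compact K\"ahler manifolds. \emph{J. Geom. Anal.} 15, 607--639.}

\refentry{H\"ormander, Lars}{1983}{\emph{The analysis of linear partial
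differential operators I}, Springer, Berlin.}

\refentry{Lang, Serge}{1983}{\emph{Fundamentals of Diophantine geometry},
Springer, New York.}

\refentry{Li, YuXi and Zhao, GuanHeng}{2026}{Explicit bounds for the number of
solutions to Roth-type inequalities over adelic curves.
\texttt{arXiv:2611.06973}.}

\refentry{Moriwaki, Atsushi}{2000}{Arithmetic height functions over finitely
generated fields. \emph{Invent. Math.} 140, 101--142.}

\refentry{Roth, Klaus Friedrich}{1955}{Rational approximations to algebraic
numbers. \emph{Mathematika} 2, 1--20; corrigendum, 168.}

\refentry{Vojta, Paul}{2021}{Roth's theorem over arithmetic function fields.
\emph{Algebra Number Theory} 15, 1943--2017. \texttt{arXiv:1806.10737}.}

\refentry{Yuan, Xinyi}{2008}{Big line bundles over arithmetic varieties.
\emph{Invent. Math.} 173, 603--649.}
}

\end{document}
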